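# Basuev's bounds on the Mayer coefficients by deletion and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both of Basuev's bounds on the Mayer coefficients, in the form stated by de Lima, Procacci and Yuhjtman. The proof is a deletion–contraction induction in which only the attractive part of the interaction is switched on. It uses no tree-graph identity, no partition scheme and no truncation of the potential. It gives stronger bounds, valid for every stable and tempered potential. The Lennard-Jones estimate of those authors then follows by a hand calculation.

## 1. Introduction

### Setting

Let $V:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be measurable and even, and write $V^\pm=\max(\pm V,0)$. Let $B$ and $\bar B$ be the least nonnegative constants such that

$$
\sum_{1\le i<j\le n}V(x_i-x_j)\ge -Bn,\qquad \sum_{1\le i<j\le n}V(x_i-x_j)\ge -\bar B(n-1)\tag{1}
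$$

for all $n\ge1$ and all $x_1,\dots,x_n$. Then $B\le\bar B\le 2B$ and $V^-\le\bar B$. The potential is *stable* if $B<\infty$, and *tempered* if it is integrable outside some ball.

For $\beta>0$, a cube $\Lambda$ and $n\ge2$, the Mayer coefficient is

$$
C_n=\frac1{|\Lambda|\,n!}\int_{\Lambda^n}\sum_{g}\ \prod_{ij\in g}\bigl(e^{-\beta V(x_i-x_j)}-1\bigr)\,dx_1\cdots dx_n,
$$

where $g$ runs over the connected graphs on $\{1,\dots,n\}$. The Mayer series is $\lambda+\sum_{n\ge2}C_n\lambda^n$. We use the positive increasing function

$$
\kappa(y)=\int_0^1e^{ty}\,dt=\frac{e^y-1}{y},\qquad \kappa(0)=1 .
$$

A radial tempered potential is a *Basuev potential* if, for some $a>0$,

$$
V(x)\ge V(a)>2\mu(a)\qquad\text{whenever }|x|\le a .
$$

Here $V(a)$ is the value at distance $a$, and $\mu(a)$ is the supremum of $\sum_iV^-(y_i)$ over finite families of points at mutual distances greater than $a$. Put $K_a(x)=V(x)-V(a)$ for $|x|\le a$ and $K_a(x)=0$ otherwise, and define

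$$
C^*=\int_{\mathbb R^d}\beta|V|\,\kappa(-\beta K_a),\qquad
\hat C=\frac1{\kappa(\beta\bar B)}\int_{\mathbb R^d}\beta|V|\,\kappa(\beta\bar B-\beta K_a).
$$

Where $V=+\infty$, both integrands are read as $1$, in agreement with the hard-core formulas of [LPY, §5.1].

The main theorem of [LPY], which develops [B2], is the following.

**Theorem A** ([LPY, Theorem 5]). *For a Basuev potential and every $n\ge2$,*

$$
|C_n|\le \frac{n^{n-2}}{n!}\,e^{\beta Bn}\,(C^*)^{n-1},\tag{A1}
$$

$$
|C_n|\le \frac{n^{n-2}}{n!}\,\bigl(\kappa(\beta\bar B)\,\hat C\bigr)^{n-1}.\tag{A2}
$$

*Hence the Mayer series converges absolutely, uniformly in $\Lambda$, for*

$$
|\lambda|<\max\Bigl\{\frac1{e^{\beta B+1}C^*},\ \frac1{e\,\kappa(\beta\bar B)\,\hat C}\Bigr\}.
$$

### Previous proofs and results

The proof in [LPY] rests on two theorems of Basuev, each proved there in an appendix.

- The first is a tree-graph identity [B2]. It expresses the sum over connected graphs as an $(n-1)$-fold integral of a sum over edge-labelled trees. As [LPY] notes, later versions of the Brydges–Federbush identity, such as [BK], can replace it.
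- The second is a truncation theorem [B1]: $V-K_a$ has the same stability constants as $V$.

Procacci and Yuhjtman [PY] later proved, for every stable and tempered potential, that

$$
|C_n|\le\frac{n^{n-2}}{n!}\,e^{\beta Bn}\Bigl(\int_{\mathbb R^d}\bigl(1-e^{-\beta|V|}\bigr)\Bigr)^{n-1}.\tag{PY}
$$

They used Penrose's identity [Pe] with a partition of the connected graphs by minimum spanning trees. Ueltschi [U], following remarks of Brydges and Helmuth, streamlined the proof using Kruskal's algorithm. Procacci [P1] showed that $e^{\beta Bn}$ may be replaced by $e^{\beta\bar B(n-1)}$.

The bound (PY) implies (A1), and [U] is the simplest proof of (A1) that I know. These results do not imply (A2), because they lack the denominator in $\kappa(\beta\bar B)=(e^{\beta\bar B}-1)/(\beta\bar B)$. Basuev's radius can be the larger one, notably for the Lennard-Jones potential (see [P2]). I know of no earlier proof of (A2) that avoids either a tree-graph identity or the truncation theorem.

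### What is new

We avoid both, and obtain (A1) and (A2) together from one lemma. The argument proves more. Put

$$
I_+=\int_{\mathbb R^d}\bigl(1-e^{-\beta V^+}\bigr),\qquad I_-=\beta\int_{\mathbb R^d}V^- .
$$

Both are finite if $V$ is stable and tempered.

**Theorem 1.** *For every stable and tempered potential and every $n\ge2$,*

$$
|C_n|\le\frac{n^{n-2}}{n!}\,e^{\beta Bn}\,(I_++I_-)^{n-1},\tag{2}
$$

$$
|C_n|\le\frac{n^{n-2}}{n!}\,\bigl(I_++\kappa(\beta\bar B)\,I_-\bigr)^{n-1}.\tag{3}
$$

Theorem 1 implies Theorem A, for every admissible $a$, by a pointwise comparison of integrands. Bound (2) also follows from (PY). To my knowledge, bound (3) and the inductive proof are new.

Sections 2 and 3 contain the whole proof, and the only outside result they use is Cayley's formula. Section 4 treats the Lennard-Jones gas. Section 5 shows that the same induction proves (PY) in a few lines.

Several ideas are borrowed. Deletion–contraction for sums over connected graphs is standard [SS, §2.2]. Basuev [B2] differentiates this sum along an interpolation, and Brydges and Kennedy [BK] majorize it through a differential equation. Dealing with attractive edges before repulsive ones is the key idea of [PY].

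## 2. The induction

Let $G$ be a finite graph with $n\ge1$ vertices. Loops and parallel edges are allowed. Each edge $\ell$ has an *energy* $u_\ell\in\mathbb R\cup\{+\infty\}$. For weights $w_\ell\ge0$, put

$$
\Phi(G)=\sum_{g}\prod_{\ell\in g}(e^{-u_\ell}-1),\qquad T(G,w)=\sum_{\tau}\prod_{\ell\in\tau}w_\ell ,
$$

where $g$ runs over the connected spanning subgraphs of $G$ and $\tau$ over its spanning trees.

Let $G-\ell$ be the graph with $\ell$ deleted. Let $G/\ell$ be obtained from $G-\ell$ by identifying the ends of $\ell$, keeping all other edges and their energies. A loop $\ell$ contributes a factor $e^{-u_\ell}$ to $\Phi$ and does not affect $T$. For any other edge, separating the terms that contain it gives

$$
\begin{aligned}
\Phi(G)&=\Phi(G-\ell)+(e^{-u_\ell}-1)\,\Phi(G/\ell),\\
T(G,w)&=T(G-\ell,w)+w_\ell\,T(G/\ell,w).
\end{aligned}\tag{4}
$$

Since $\Phi=T$ for graphs without edges, induction on the number of edges gives Penrose's inequality:

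$$
|\Phi(G)|\le T(G,1-e^{-u})\qquad\text{if all }u_\ell\ge0.\tag{5}
$$

To allow negative energies, we state stability in a form that survives contraction. For a partition $\pi$ of the vertices into $|\pi|$ blocks, let $U(\pi)$ be the total energy of the edges whose two ends lie in the same block. For $c\in\mathbb R$ and $b\ge0$, call $G$ *$(c,b)$-stable* if

$$
U(\pi)\ge-c-b\,(n-|\pi|)\qquad\text{for every }\pi .
$$

**Lemma.** *If $G$ is $(c,b)$-stable, then*

$$
|\Phi(G)|\le e^{c}\,T\bigl(G,W_b(u)\bigr),\qquad\text{where}\quad
W_b(u)=\begin{cases}1-e^{-u},&u\ge0,\\ |u|\,\kappa(b),&u<0.\end{cases}\tag{6}
$$

**Proof.** We use induction on $n$, for all energies and all $c,b$ at once.

If a loop has infinite energy, then $\Phi(G)=0$. Deleting a loop $\ell$ of finite energy replaces $c$ by $c+u_\ell$ and multiplies both sides of (6) by $e^{u_\ell}$. So assume that $G$ has no loops. The partition into singletons then gives $c\ge0$, which settles the case $n=1$.

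For $0\le s\le1$, let $G_s$ be $G$ with its negative energies multiplied by $s$. Let $w(s)$ be the weights obtained by applying $W_{sb}$ to the energies of $G_s$:

$$
w_\ell(s)=1-e^{-u_\ell}\quad\text{if }u_\ell\ge0,\qquad\quad
w_\ell(s)=|u_\ell|\int_0^se^{tb}\,dt\quad\text{if }u_\ell<0 .
$$

Let $s>0$. Every edge $\ell$ has energy at least $su_\ell$ in $G_s$, and $sc\le c$. Hence $G_s$ is $(c,sb)$-stable.

Now let $u_\ell<0$. The partitions of $G_s/\ell$ are the partitions of $G_s$ that keep the ends of $\ell$ together. Contraction lowers $n$ by one and removes the term $su_\ell$ from $U(\pi)$. Hence $G_s/\ell$ is $(c+sb+su_\ell,\ sb)$-stable.

By (4), the chain rule and the induction hypothesis,

$$
\begin{aligned}
\Bigl|\frac{d}{ds}\Phi(G_s)\Bigr|
&\le\sum_{\ell:\,u_\ell<0}|u_\ell|\,e^{-su_\ell}\,|\Phi(G_s/\ell)|\\
&\le e^c\sum_{\ell:\,u_\ell<0}|u_\ell|\,e^{sb}\,T\bigl(G/\ell,w(s)\bigr)
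\;=\;e^c\,\frac{d}{ds}T\bigl(G,w(s)\bigr).
\end{aligned}
$$

At $s=0$ we have $|\Phi(G_0)|\le e^c\,T(G,w(0))$, by (5) and $c\ge0$. Integrating from $0$ to $1$ gives (6). ∎

## 3. Proofs of the theorems

**Proof of Theorem 1.** Take the complete graph on $\{1,\dots,n\}$ with $u_{ij}=\beta V(x_i-x_j)$. Then $\Phi$ is the integrand in the definition of $C_n$. Summing (1) over the blocks of a partition shows that this graph is both $(\beta Bn,0)$-stable and $(0,\beta\bar B)$-stable.

Apply the Lemma with either pair $(c,b)$. Integrating out one leaf at a time, each tree contributes at most $|\Lambda|\bigl(\int W_b(\beta V)\bigr)^{n-1}$ to the integral of $T$ over $\Lambda^n$. There are $n^{n-2}$ trees, and $\int W_b(\beta V)=I_++\kappa(b)I_-$. This gives (2) and (3). ∎

**Proof of Theorem A.** We first check that a Basuev potential is stable, using Basuev's maximal-degree argument [B1]. Given $n\ge2$ points, join those at distance at most $a$, and say $x_1$ has the largest degree $m$. Greedy colouring splits the other points into at most $m+1$ classes, each with mutual distances greater than $a$. Therefore (with $0\cdot\infty=0$)

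$$
\sum_{j\ge2}V(x_j-x_1)\ge mV(a)-(m+1)\mu(a)\ge-\mu(a).
$$

Removing $x_1$ and repeating gives $\bar B\le\mu(a)<\infty$, so Theorem 1 applies.

Next, for every $b\ge0$,

$$
W_b(\beta V)\le\beta|V|\,\kappa(b-\beta K_a).\tag{7}
$$

Indeed, where $V<0$ we have $K_a=0$, and the two sides are equal. Where $0\le V<\infty$, the left side is $\beta V\kappa(-\beta V)$, and (7) holds because $K_a\le V$ and $\kappa$ is increasing. Where $V=+\infty$, both sides are $1$.

Integrating (7) with $b=0$ and with $b=\beta\bar B$ gives

$$
I_++I_-\le C^*,\qquad I_++\kappa(\beta\bar B)I_-\le\kappa(\beta\bar B)\,\hat C .
$$

So (2) implies (A1), and (3) implies (A2). The convergence statement follows from $n^{n-2}/n!\le e^n$. ∎

## 4. The Lennard-Jones gas

Let $d=3$, $\beta=1$ and $V(x)=|x|^{-12}-2|x|^{-6}$. This potential is tempered, and its stability is classical [R, §3.2].

The main application in [LPY, §5.3] is convergence of the Mayer series for $|\lambda|<e^{-(B+1)}/7.4$. Its derivation uses tables of cluster energies, a separate estimate of $\mu(a)$, upper and lower bounds on $B$, and numerical integration. With (3), a tetrahedron and two elementary integrals suffice.

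**Corollary.** *The Mayer series converges absolutely, uniformly in $\Lambda$, for $|\lambda|<e^{-(B+1)}/\gamma(B)$, where*

$$
\gamma(B)=3e^{-B}+\frac{7.9\sqrt e}{B+\frac12}<7.2 .
$$

**Proof.** The potential is positive exactly for $|x|<r_0=2^{-1/6}$. Hence

$$
I_+\le\frac{4\pi}3r_0^3<3,\qquad
I_-=4\pi\int_{r_0}^\infty(2r^{-4}-r^{-10})\,dr=\frac{16\sqrt2\,\pi}{9}<7.9 .
$$

We bound the stability constants much as in [P1, Appendix B]. Since $V\ge-1$, the energy $E$ of any $n\ge2$ points satisfies

$$
\frac{-E}{n-1}=\frac{-E}{n}+\frac{-E}{n(n-1)}\le B+\frac12 .
$$

Thus $\bar B\le B+\frac12$, and so $I_++\kappa(\bar B)I_-\le e^B\gamma(B)$. The convergence now follows from (3).

A regular tetrahedron of side $1$ has energy $-6$, so $B\ge\frac32$. Finally, $\gamma$ is decreasing and $\gamma(\frac32)<7.2$. ∎

With the lattice bound $B\ge8.61$ of [JI], which [LPY] also uses, we get $\gamma(B)<1.44$. The resulting radius is more than five times that of [LPY].

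## 5. Relation to the Procacci–Yuhjtman bound

This section is not needed for Theorem A.

**A short proof of (PY).** We claim that every $(c,0)$-stable graph satisfies

$$
|\Phi(G)|\le e^c\,T(G,1-e^{-|u|}).
$$

Use induction on the number of edges. Remove loops as in the Lemma, so that $c\ge0$. If no energy is negative, apply (5). Otherwise choose $\ell$ with $u_\ell<0$. Then $G-\ell$ is $(c,0)$-stable and $G/\ell$ is $(c+u_\ell,0)$-stable. Since $(e^{-u_\ell}-1)e^{u_\ell}=1-e^{-|u_\ell|}$, the claim follows from (4). Taking $c=\beta Bn$ and integrating as in Section 3 gives (PY).

**Bound (3) implies the variant in [P1].** For $0<v\le b$,

$$
W_b(-v)=e^b\,v\,\kappa(-b)\le e^b\,v\,\kappa(-v)=e^b(1-e^{-v}).
$$

Since $V^-\le\bar B$, this gives

$$
I_++\kappa(\beta\bar B)I_-\le e^{\beta\bar B}\int_{\mathbb R^d}\bigl(1-e^{-\beta|V|}\bigr).
$$

In particular, (3) implies (PY) when $\bar B=B$. When $\bar B>B$, (PY) gives the larger radius at sufficiently low temperature.
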